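\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
\newcommand{\GSp}{\mathrm{GSp}_{2g}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wt}{\widetilde}

\begin{document}
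\title{On the Degree of Subvarieties through an Isogeny Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The averaged Colmez formula \cite{YZ, AGHM} led, through the work of Tsimerman \cite{Ts}, to large Galois orbits for CM points and to the Andr\'e--Oort conjecture for $\CA_g$. The Andr\'e--Pink conjecture is the companion statement for isogeny classes. The proofs of both use the fact that a subvariety over the base field contains the whole Galois orbit of each of its points. In this paper we determine how large such an orbit can be in terms of the degree of the subvariety, for a generic isogeny class and for isogenies whose degree has no large prime factor.

\subsection{Statements}

Let $g\ge 2$. Let $\CA_g$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$, and put $d=\dim\CA_g=g(g+1)/2$. Fix a power $\omega^e$ of the Hodge bundle which is a very ample line bundle on the minimal compactification $\CA_g^*$. A \emph{subvariety} is an integral closed subscheme; it need not be geometrically irreducible. Its degree is the degree of its closure for $\omega^e$.

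Let $A$ be a principally polarized abelian variety of dimension $g$ over a field $K\subset\CC$, with Galois representation
$$\rho:\Gal(\bar K/K)\longrightarrow \GSp(\Zh).$$
For $n\geq 3$, we say that $A$ is \emph{Galois generic of level $n$} if the image of $\rho$ contains
$$U=\ker\big(\Sp(\Zh)\to\Sp(\ZZ/n\ZZ)\big).$$
Over a number field this holds for some $n$ if $\mathrm{End}(A_{\bar K})=\ZZ$ and $g$ is $2$, $6$ or odd \cite{Se}, and more generally if one $\ell$-adic image is open in $\GSp(\ZZ_\ell)$ \cite{CM}. For a principally polarized abelian variety $B$ over $\bar K$, let $K(B)$ be its field of moduli.

\begin{thm}\label{main}
There is a constant $C$, depending only on $g$, $e$ and $n$, with the following property. Let $A/K$ be Galois generic of level $n$ and let $P\ge2$ be an integer. Let $B\in\CA_g(\bar K)$ be related to $A$ by an isogeny whose degree has no prime factor greater than $P$. Then every subvariety $Y\subset\CA_{g,K}$ of codimension $r$ passing through $B$ satisfies
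$$\deg Y\ \ge\ P^{-C}\,[K(B):K]^{r/d}.$$
\end{thm}

The constant does not involve $K$, or the height of $A$ or of $Y$. The exponent $r/d$ is best possible, by the third part of the next statement. Thus, for bounded $P$ and up to constant factors, the conjugates of $B$ behave like points in general position.

\begin{cor}\label{interpolation}
In the situation of Theorem \ref{main}, put $M=[K(B):K]$. Consider the map which evaluates Siegel modular forms at $B$,
$$\mathrm{ev}_m: H^0(\CA_{g,K}^*,\omega^{em})\longrightarrow \omega^{em}|_B\simeq K(B).$$
After enlarging $C$, the following hold.
\begin{enumerate}[(1)]
\item The map $\mathrm{ev}_m$ is injective for $m\le P^{-C}M^{1/d}$.
\item The map $\mathrm{ev}_m$ is surjective for $m\ge P^{C}M^{1/d}$.
\item For $1\le r\le d$, some subvariety of $\CA_{g,K}$ of codimension $r$ through $B$ has degree at most $P^CM^{r/d}$.
\end{enumerate}
\end{cor}

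We also obtain a quantitative form of the Andr\'e--Pink conjecture, with the optimal power of the degree.

\begin{cor}\label{count}
Let $A/K$ be Galois generic of level $n$ and let $S$ be a finite nonempty set of primes. Let $Y\subset\CA_{g,K}$ be a subvariety of codimension $r\ge1$ and degree $\delta$. The number of points of $Y(\bar K)$ related to $A$ by an isogeny of degree divisible only by primes in $S$ is at most
$$C_S\,\delta^{d/r}(\log 2\delta)^{g|S|-1},$$
where $C_S$ depends only on $g$, $e$, $n$ and $S$.
\end{cor}

\begin{remark}
Finiteness in Corollary \ref{count} is known. Pink \cite{Pi} proved it for the full isogeny class of a Galois generic point, using the equidistribution of Hecke orbits \cite{COU}. Without genericity, the Andr\'e--Pink conjecture for $\CA_g$ was proved by Orr \cite{Or} for curves, and by Richard and Yafaev \cite{RY} in general. What is new here is the dependence on the degree. We know of no earlier bound with the optimal exponent.
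\end{remark}

\begin{remark}
The theorem applies to the generic fiber of the universal abelian variety with level $n$ structure. In that case Corollary \ref{interpolation} determines, up to a factor $P^{\pm C}$, the least degree in the second variable of a modular equation for a Hecke correspondence.
\end{remark}

\begin{remark}
This is a more modest result than the formula of \cite{YZ} from which we started. It proves no new case of the Colmez conjecture or of the Zilber--Pink conjecture, and it does not treat CM points. It needs an open Galois image. For isogenies whose degree is a small power of one large prime, the factor $P^{-C}$ makes it empty.
\end{remark}

Theorem \ref{main} follows by an induction on the isogeny from Theorems \ref{extremal} and \ref{growth} below. The first belongs to projective geometry and is proved in Part I. The second concerns Hecke correspondences and is proved in Part II, which ends with the induction.

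\subsection{Extremal subvarieties}

Let $k\subset\CC$ be a field, let $X^*\subset\PP^N_k$ be a subvariety of dimension $d$, and let $y\in X^*$ be a closed point of degree $M$. For a real number $Q\ge1$, define
\begin{equation}\label{Psi}
\Psi_Q(y)=\min_{Y}\ Q^{j(d-j)}\,M^{j/d-1}\deg Y,\qquad j=\dim Y,
\end{equation}
where $Y$ runs over the subvarieties of $X^*$ containing $y$. The choices $Y=\{y\}$ and $Y=X^*$ give the values $1$ and $\deg X^*$. We want a lower bound for $\Psi_Q(y)$.

We say that $y$ \emph{forces} a subvariety $Y\ni y$ \emph{in degree $m$} if every form of degree $m$ over $k$ which vanishes at $y$ vanishes on $Y$. The same then holds in all smaller degrees, as one sees on multiplying by a coordinate which is nonzero on $Y$. For an integer $q\ge1$, we say that $Y$ is \emph{$q$-rigid at $y$} if there is an integer $m\geq 1$ such that
\begin{enumerate}[(R1)]
\item $Y$ is smooth at $y$ and is cut out near $y$ by forms of degree $m$;
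\item $y$ forces $Y$ in degree $qm$.
\end{enumerate}

\begin{thm}\label{extremal}
There is a constant $C_0\geq 1$, depending only on $N$ and $\deg X^*$, with the following property. Let $q\ge N$ and $Q\ge C_0q^{1/2}$. If $Y$ attains the minimum in \eqref{Psi} and $0<\dim Y<d$, then $Y$ is $q$-rigid at $y$.
\end{thm}

The weight $Q^{j(d-j)}$ makes the minimizer much better than its competitors of other dimensions. Comparison with smaller subvarieties gives (R2) by B\'ezout's theorem. Comparison with larger ones gives equations of small degree, by the bounds for Hilbert functions of Chardin and Chardin--Philippon. This use of those bounds follows Amoroso--Viada \cite{AV} and Walsh \cite{Wa}. A multiplier ideal makes the equations reduced, in the manner of Esnault--Viehweg \cite{EV}.

\subsection{Hecke translates}

Now let $k\subset\CC$ contain all roots of unity, and let $X$ be the Siegel modular variety of level $n$ over $k$. Let $x\in X(k)$ be a point with Galois image exactly $U$. In \S\ref{tower} we introduce a monoid $T^+$ of diagonal matrices, which records the elementary divisors of an isogeny. Each $a\in T^+$ gives a closed point $y_a\in X$ in the isogeny class of $x$, of degree
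$$M(a)=[U:U\cap aUa^{-1}].$$

\begin{thm}\label{growth}
There is a constant $\beta\geq 2$, depending only on $g$ and $n$, with the following property. Let $a,b\in T^+$, and let $Y'\subsetneq X$ be a subvariety which is $M(b)^2$-rigid at $y_{ab}$. Then there is a subvariety $Y\ni y_a$ of the same dimension with
$$\deg Y\ \le\ \beta\,\frac{M(a)}{M(ab)}\,\deg Y'.$$
\end{thm}

The degree of a rigid subvariety therefore shrinks in proportion to $M$ as we move back toward $x$. The expected degree $M^{1-j/d}$ shrinks more slowly. A subvariety of abnormally small degree through $y_{ab}$ thus produces an even more abnormal one through $y_a$, and this cannot go on.

\subsubsection*{Transport}
The variety $Y$ is a component of a Hecke translate of $Y'$. The property of being forced survives translation, at a cost in the degree (Lemma \ref{transport}). Translating there and back, we find that $Y$ has a single branch at $y_a$.

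\subsubsection*{Stabilizers}
Consequently $Y$ and $Y'$ come from one subvariety of the infinite Siegel tower, and the stabilizer of this subvariety contains the Galois group of $y_a$. The stabilizer is bounded at every prime, because Hecke orbits are dense. This use of density comes from Edixhoven--Yafaev \cite{EY} and Klingler--Yafaev \cite{KY}. The ratio $\deg Y'/\deg Y$ is a ratio of two indices in the stabilizer, and Lemma \ref{bounded} shows that one of them is bounded. The comparison of the two indices resembles the comparison of forward and backward entropy in Margulis--Tomanov \cite{MT}.

\newpage
\part{Extremal subvarieties}

This part proves Theorem \ref{extremal}. We fix $X^*\subset\PP^N_k$ of dimension $d$. Forms have coefficients in $k$.

\section{Equations of small degree}

In this section we show that a subvariety has equations of small degree if no larger subvariety has small degree. We first find equations set-theoretically and then make them reduced.

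\begin{prop}\label{equations}
There is a constant $C_1$, depending only on $N$ and $\deg X^*$, with the following property. Let $Y\subsetneq X^*$ be a subvariety of dimension $j$ and let $t\ge1$ be real. Suppose that every subvariety $V$ with $Y\subset V\subset X^*$ satisfies
\begin{equation}\label{nolarger}
t^{\dim V-j}\deg V\ge\deg Y .
\end{equation}
Then there is a positive integer $m\le C_1t$ such that:
\begin{enumerate}[(1)]
\item the forms of degree $m$ vanishing on $Y$ generate the ideal of $Y$ in $\PP^N$ at the generic point of $Y$;
\item if $j=0$, then $H^0(\PP^N,\CO(l))\to H^0(Y,\CO(l))$ is surjective for all $l\ge m$.
\end{enumerate}
\end{prop}

\subsection{Hilbert functions}

For a subvariety $V\subset\PP_k^N$ of dimension $i$, let $H_V(l)$ be the dimension of the space of forms of degree $l$ modulo those vanishing on $V$. We use two known estimates.
\begin{enumerate}[(H1)]
\item For $l\ge1$ we have $H_V(l)\le\binom{l+i}{i}\deg V\le 2^Nl^i\deg V$. This is due to Chardin \cite{Ch}; see also \cite[Theorem 2.5]{BS}.
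\item There is a constant $c_N>0$ such that, if $V$ is an irreducible component of the zero set of a family of forms of degree $m$, then $H_V(l)\ge c_Nl^i\deg V$ for all $l\ge2Nm$. This is due to Chardin and Philippon \cite[Corollaire 3]{CP}; see also \cite[Theorem 2.6]{Wa}.
\end{enumerate}
Both hold for reduced equidimensional schemes over $\CC$, so they apply to $V_\CC$.

\begin{lem}\label{component}
Under the hypotheses of Proposition \ref{equations}, $Y$ is an irreducible component of the zero set of a family of forms of some degree $m_1\le C_2t$. Here $C_2$ depends only on $N$ and $\deg X^*$.
\end{lem}

\begin{proof}
Let $Z_m$ be the common zero set of the forms of degree $m$ vanishing on $Y$. These sets decrease with $m$. For $m\ge\deg X^*$ we have $Z_m\subset X^*$, because $X^*$ is cut out set-theoretically by forms of degree $\deg X^*$. Let $e(m)$ be the largest dimension of a component of $Z_m$ containing $Y$.

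Fix an integer $c\ge2N$ with $c_Nc>2^N$. Let $m\ge\max(t,\deg X^*)$ and put $l=cm$. Suppose that $V\supset Y$ is a component of $Z_m$ of dimension $i>j$. By (H2), \eqref{nolarger} and (H1),
$$H_V(l)\ge c_Nl^i\deg V\ge c_N(l/t)^{i-j}\,l^j\deg Y>2^Nl^j\deg Y\ge H_Y(l).$$
So some form of degree $l$ vanishes on $Y$ and not on $V$. This holds for each such $V$. Hence $e(cm)<e(m)$ whenever $e(m)>j$. Starting from $m=\lceil\max(t,\deg X^*)\rceil$, we reach $e(m_1)=j$ in at most $d$ steps.
\end{proof}

\subsection{Multiplier ideals}

\begin{proof}[Proof of Proposition \ref{equations}]
Let $\mathfrak a\subset\CO_{\PP^N}$ be the ideal sheaf generated by the forms of Lemma \ref{component}. Take a log resolution $f:\PP'\to\PP^N$ of $\mathfrak a$ over $k$, and write
$$\mathfrak a\,\CO_{\PP'}=\CO\Big(-\sum r_EE\Big),\qquad K_{\PP'/\PP^N}=\sum k_EE .$$
Let $\mathcal E$ be the set of prime divisors $E$ with $r_E>0$ and $f(E)\supset Y$. It is nonempty. Since $Y$ is a component of the zero set of $\mathfrak a$, we have $f(E)=Y$ for $E\in\mathcal E$. Put
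$$\lambda=\min_{E\in\mathcal E}\frac{k_E+1}{r_E},\qquad
\CJ=f_*\CO\Big(\sum(k_E-\lfloor \lambda r_E\rfloor)E\Big).$$
Thus $\lambda$ is the log canonical threshold of $\mathfrak a$ at the generic point of $Y$, and $\CJ$ is the multiplier ideal of $\mathfrak a^\lambda$. Blowing up $Y$ at its generic point shows that $\lambda\le N-j$.

For $E\in\mathcal E$ the coefficient $k_E-\lfloor\lambda r_E\rfloor$ is at least $-1$, with equality for some $E$. The other divisors whose image contains $Y$ have nonnegative coefficients. So $\CJ$ equals the ideal of $Y$ at the generic point of $Y$. In particular, the sections of $\CJ(l)$ vanish on $Y$.

The sheaf $\mathfrak a(m_1)$ is globally generated. Nadel's vanishing theorem \cite[\S9.4]{La} therefore gives
$$H^i(\PP^N,\CJ(l))=0\qquad\text{for } i>0 \text{ and } l+N+1>\lambda m_1 .$$
Put $m=Nm_1$. Then $\CJ$ is $m$-regular in the sense of Castelnuovo--Mumford, so $\CJ(m)$ is globally generated. This proves (1).

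If $j=0$, then $Y$ is a connected component of the scheme defined by $\CJ$. So (2) follows from the vanishing of $H^1(\PP^N,\CJ(l))$.
\end{proof}

\section{Rigidity of the minimizer}

In this section we compare a minimizer in \eqref{Psi} with the other subvarieties through $y$, and deduce Theorem \ref{extremal}.

\subsection{Proof of Theorem \ref{extremal}}

Let $Y$ attain the minimum, with $0<j=\dim Y<d$. Put $\mu=M^{1/d}Q^{d-2j}$. We have the identity
$$i(d-i)-j(d-j)=(i-j)(d-2j)-(i-j)^2.$$
So minimality says that every subvariety $V\ni y$ of $X^*$ of dimension $i$ satisfies
\begin{equation}\label{gap}
\mu^{i-j}\deg V\ \ge\ Q^{(i-j)^2}\deg Y .
\end{equation}

\subsubsection*{Smaller subvarieties}
We claim that $y$ forces $Y$ in every degree $l<Q\mu$. Suppose that a form of degree $l$ vanishes at $y$ and not on $Y$. By B\'ezout's theorem, its zero set in $Y$ has a component $V\ni y$ of dimension $j-1$ and degree at most $l\deg Y$. By \eqref{gap} we have $\deg V\ge Q\mu\deg Y$. Hence $l\ge Q\mu$.

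\subsubsection*{Larger subvarieties}
Taking $V=X^*$ in \eqref{gap} gives $(\mu/Q)^{d-j}\deg X^*\ge1$. So
$$t:=\frac\mu Q\deg X^*$$
is at least $1$. Since $t\ge\mu/Q$, the inequality \eqref{gap} implies \eqref{nolarger}. Let $m\le C_1t$ be given by Proposition \ref{equations}. Choose $C_0\geq 1$ with $C_0^2>C_1\deg X^*$. Then
$$qm\le \frac{qC_1\deg X^*}{Q^2}\,Q\mu<Q\mu .$$
So $y$ forces $Y$ in degree $qm$, which is (R2).

\subsubsection*{Smoothness}
Choose forms $F_1,\dots,F_{N-j}$ of degree $m$ which generate the ideal of $Y$ at its generic point. As $k$ has characteristic zero, some maximal minor $J$ of their Jacobian matrix does not vanish on $Y$. It is a form of degree at most $Nm\le qm$, so (R2) gives $J(y)\ne0$.

Hence the scheme $F_1=\dots=F_{N-j}=0$ is smooth of dimension $j$ at $y$. It contains $Y$, so it coincides with $Y$ near $y$. This is (R1). \qed

\newpage
\part{Hecke translates}

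This part proves Theorem \ref{growth} and then Theorem \ref{main}. We fix $g\ge2$, $n\ge3$, and a field $k\subset\CC$ containing all roots of unity.

\section{The Siegel tower}\label{tower}

In this section we fix notation, define the points $y_a$, and show how forced subvarieties move under Hecke correspondences.

\subsection{Notation}

We use an antidiagonal symplectic form, so that the upper triangular matrices form a Borel subgroup of $\Sp$.

Let $\wt X$ be the inverse limit over $l$ of the moduli spaces over $k$ of principally polarized abelian varieties with a level $l$ structure, symplectic with respect to $e^{2\pi i/l}$. The elements of $\GSp(\Af)$ with positive rational multiplier act on $\wt X$ on the right, by automorphisms over $k$. If $\tilde x$ represents $A$, with Tate module identified with $\Zh^{2g}$, then $\tilde x\gamma$ represents the isogenous abelian variety with Tate module $\gamma\Zh^{2g}$. If $V$ is an open subgroup of some $\gamma U\gamma^{-1}$, then $\wt X\to\wt X/V$ is a pro-\'etale Galois cover with group $V$.

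Put $X=\wt X/U$. Its minimal compactification $X^*$ is normal, with boundary of codimension $g\ge2$; see \cite[Chapter V]{FC}. Fix a power $L$ of $\omega$ which gives a projectively normal embedding $X^*\subset\PP^N$, depending only on $g$ and $n$. Then every section of $L^m$ on $X$ is the restriction of a form of degree $m$. Degrees on $X$ are taken for $L$. We identify subvarieties of $X$ with their closures in $X^*$.

Let $T^+$ be the monoid of matrices $a=\diag(a_1,\dots,a_{2g})$ with positive integer entries such that
$$1=a_{2g}\mid a_{2g-1}\mid\dots\mid a_1,\qquad a_ia_{2g+1-i}=a_1\ \text{ for all } i.$$
It is a free commutative monoid with $g$ generators for each prime $p$. The $i$-th one has $a_i/a_{i+1}=p$ and $a_l/a_{l+1}=1$ for $l\le g$, $l\ne i$. Its first entry is $p$ or $p^2$.

For $a\in T^+$ put
$$U_a=aUa^{-1}=\big\{\kappa\in\Sp(\Af):\ (\kappa-1)_{ij}\in n(a_i/a_j)\Zh\ \text{ for all } i,j\big\}.$$
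Right multiplication by $a$ identifies $\wt X/U_a$ with $X$. Put $M(a)=[U:U\cap U_a]$. This also equals $[U_a:U\cap U_a]$, since conjugation by $a$ preserves Haar measure.

\begin{lem}\label{indices}
Let $a,b\in T^+$.
\begin{enumerate}[(1)]
\item We have $U\cap U_{ab}\subset U\cap U_a$. If $b\ne1$, then $M(ab)\ge2M(a)$.
\item We have $M(b)\le b_1^{4g^2}$.
\item The group $a^{-1}(U\cap U_a)a$ contains every upper triangular element of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $U\cap U_a$ consists of the $\kappa\in U$ with $\kappa_{ij}\in n(a_i/a_j)\Zh$ for $i<j$. This gives (3) and the inclusion in (1). If $b\ne1$, the inclusion is strict, because $1+na_1E_{1,2g}$ lies in $U\cap U_a$ and not in $U_{ab}$. Here $E_{ij}$ is the usual matrix unit. Finally $U\cap U_b$ contains the principal congruence subgroup of level $nb_1$, which gives (2).
\end{proof}

\subsection{Generic points}

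We call $x\in X(k)$ \emph{generic} if its Galois image is $U$. Equivalently, its fiber in $\wt X$ is a single closed point $\xi$. Then $U$ fixes $\xi$. Let $y_a$ be the image of $\xi$ in $\wt X/U_a=X$.

\begin{lem}\label{degreeofpoint}
The closed point $y_a$ has degree $M(a)$ over $k$.
\end{lem}

\begin{proof}
Let $\tilde x\in\wt X(\bar k)$ lie above $x$. The geometric points of $y_a$ are the images of the points $\tilde xu$ with $u\in U$. Suppose that $\tilde xu=\tilde xu'v$ with $u,u'\in U$ and $v\in U_a$. We must show that $u=u'v$.

The element $u'vu^{-1}$ fixes $\tilde x$, so it comes from a self-quasi-isogeny. This is defined over a finite extension of $k$. Hence the element commutes with an open subgroup of $U$, and it equals $\pm1$. So $v=\pm u'^{-1}u$. At every prime, the eigenvalues of both $v$ and $u'^{-1}u$ are congruent to $1$ modulo $n$. Since $n\ge3$, the sign is $+$.
\end{proof}

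\subsection{Transport of forced subvarieties}

\begin{lem}\label{transport}
Let $\pi_1,\pi_2:W\to X$ be finite \'etale maps over $k$ with $\pi_1^*L\simeq\pi_2^*L$, and let $h=\deg\pi_1$. Let $w\in W$ be a closed point, with images $y_1$ and $y_2$. Suppose that $y_1$ forces a subvariety $Y_1$ in degree $hm$. Let $Z$ be an irreducible component of $\pi_1^{-1}(Y_1)$ through $w$. Then $y_2$ forces $\pi_2(Z)$ in degree $m$.
\end{lem}

\begin{proof}
Suppose that a form $F$ of degree $m$ vanishes at $y_2$ and not on $\pi_2(Z)$. View $f=\pi_2^*F$ as a section of $\pi_1^*L^m$. Up to sign, the coefficients of its characteristic polynomial for $\pi_1$ are sections $s_i\in H^0(X,L^{im})$, $1\le i\le h$. They are restrictions of forms.

Let $R$ be the strict henselization of $\CO_{Y_1,y_1}$, and trivialize $L$ near $y_1$. Over $\Spec\,R$ the cover $\pi_1$ splits into $h$ sheets. So $f$ becomes a tuple $(f_1,\dots,f_h)\in R^h$, and $s_i$ is its $i$-th elementary symmetric function. Number the sheets so that the closed point of the first lies over $w$. Then $f_1$ is in the maximal ideal of $R$.

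The first sheet gives a flat local map $\CO_{\pi_1^{-1}(Y_1),w}\to R$. Hence there is a prime $\mathfrak p$ of $R$ over the generic point of $Z$, and $f_1\notin\mathfrak p$. Let $i\ge1$ be the number of indices $\nu$ with $f_\nu\notin\mathfrak p$. In the local domain $R/\mathfrak p$, the element $s_i$ is the product of these $f_\nu$. So it is nonzero and lies in the maximal ideal.

Thus $s_i$ has degree $im\le hm$, vanishes at $y_1$, and does not vanish on $Y_1$. This is a contradiction.
\end{proof}

\section{Stabilizers}

In this section we prove two lemmas on subgroups of $\Sp(\Af)$. We then apply them to the stabilizer of a subvariety of $\wt X$ to obtain Theorem \ref{growth}.

\subsection{Bounded subgroups}

For a subgroup $D\subset\Sp(\Af)$, let $D_p$ be its projection to $\Sp(\QQ_p)$.

\begin{lem}\label{dense}
Let $\eta$ be a point of the scheme $\wt X$ whose image in some $\wt X/U_a$ is not the generic point. Suppose that its stabilizer $D\subset\Sp(\Af)$ is open. Then every $D_p$ is bounded.
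\end{lem}

\begin{proof}
By a theorem of Tits, a proper open subgroup of $\Sp(\QQ_p)$ is bounded; see \cite{Pr}. So if $D_p$ is unbounded, then $D_p=\Sp(\QQ_p)$. The open subgroup $D\cap\Sp(\QQ_p)$ is normalized by $D_p$, so it is also the whole of $\Sp(\QQ_p)$. Thus the closure of $\eta$ is stable under $\Sp(\QQ_p)$.

By strong approximation, $\Sp(\QQ)\Sp(\QQ_p)$ is dense in $\Sp(\RR)\times\Sp(\Af)$. Hence every orbit of $\Sp(\QQ_p)$ on $\wt X(\CC)$ has dense image in $(\wt X/U_a)(\CC)$. This contradicts the hypothesis on $\eta$.
\end{proof}

\begin{lem}\label{bounded}
There is a constant $\beta\ge 2$, depending only on $g$ and $n$, with the following property. Let $D\subset\Sp(\Af)$ be a subgroup which contains the upper triangular elements of $U$ and for which every $D_p$ is bounded. Then for all $b\in T^+$,
$$[D\cap U_b:D\cap U_b\cap U]\le\beta .$$
\end{lem}

\begin{proof}
Let $R_p\subset \mathrm M_{2g}(\QQ_p)$ be the $\ZZ_p$-span of $D_p$. It is a ring. Its elements have trace in $\ZZ_p$, because the elements of a bounded group have integral eigenvalues.

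Put $u_p=2$ if $p\nmid6n$, and $u_p=1+6n$ otherwise. Put $\epsilon_p=(u_p-1)(u_p-u_p^{-1})$. This is a nonzero element of $\ZZ_p$, and a unit if $p\nmid6n$. Let $\tau$ be the diagonal matrix with $u_p$ in position $i$, with $u_p^{-1}$ in position $2g+1-i$, and with $1$ elsewhere. Then $\tau\in D_p$, so
$$\epsilon_pE_{ii}=(\tau-1)(\tau-u_p^{-1})\in R_p .$$

For $i<j$ there is a strictly upper triangular integral root vector $N_{ij}$ of $\Sp$ with $(i,j)$-entry $1$ and $N_{ij}^2=0$. Then $1+nN_{ij}\in D_p$, so
$$n\epsilon_p^2E_{ij}=(\epsilon_pE_{ii})(nN_{ij})(\epsilon_pE_{jj})\in R_p .$$
For $\kappa\in D_p$ it follows that $n\epsilon_p^2\kappa_{ji}=\mathrm{tr}(\kappa\cdot n\epsilon_p^2E_{ij})\in\ZZ_p$. This bounds the entries below the diagonal of all elements of $D$.

The elements of $U_b$ have integral entries on and above the diagonal. Therefore $D\cap U_b$ is contained in
$$\Omega=\prod_p\big\{\kappa\in\Sp(\QQ_p):\ n\epsilon_p^2\kappa\in \mathrm M_{2g}(\ZZ_p)\big\}.$$
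This is a compact subset of $\Sp(\Af)$, stable under right multiplication by $U$. We take $\beta=\max(2,|\Omega/U|)$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

Put $W=\wt X/(U_a\cap U_{ab})$ and $h=M(b)$. Consider the projections
$$\pi:W\to\wt X/U_a=X,\qquad\pi':W\to\wt X/U_{ab}=X .$$
Both are finite \'etale of degree $h$, and both extend to finite maps of the minimal compactifications. The universal isogeny gives an isomorphism $\pi^*L\simeq\pi'^*L$, which extends to the compactification by normality.

Let $w$ be the image of $\xi$ in $W$, so that $\pi(w)=y_a$ and $\pi'(w)=y_{ab}$. Let $m$ be the integer in (R1) and (R2) for $Y'$.

\subsubsection*{The translate}
Since $Y'$ is smooth at $y_{ab}$, the scheme $\pi'^{-1}(Y')$ is smooth at $w$. Let $Z$ be its unique component through $w$, and put $Y=\pi(Z)$. By Lemma \ref{transport}, $y_a$ forces $Y$ in degree $hm$.

Let $Z_1$ be any component of $\pi^{-1}(Y)$ through $w$. By Lemma \ref{transport} again, $y_{ab}$ forces $\pi'(Z_1)$ in degree $m$. So the forms in (R1) vanish on $\pi'(Z_1)$, and $\pi'(Z_1)\subset Y'$. Since $\dim Z_1=\dim Y'$, we get $Z_1=Z$.

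Thus the reduced schemes $\pi^{-1}(Y)$ and $\pi'^{-1}(Y')$ agree near $w$. In particular $Y$ is smooth at $y_a$. By the projection formula,
\begin{equation}\label{projection}
[k(Z):k(Y)]\deg Y=[k(Z):k(Y')]\deg Y' .
\end{equation}

\subsubsection*{The stabilizer}
Let $\wt Y$ be the inverse image of $Y$ under $\wt X\to\wt X/U_a$. Its local ring at $\xi$ is a filtered union of regular local rings, so it is a domain. Let $\eta\in\wt X$ be the generic point of its spectrum. It maps to the generic points of $Z$, $Y$ and $Y'$. Let $D\subset\Sp(\Af)$ be the stabilizer of $\eta$.

The group $U_a$ preserves $\wt Y$, and the group $U$ fixes $\xi$. Therefore
\begin{equation}\label{contains}
U\cap U_a\subset D .
\end{equation}
So $D$ is open. As $Y\ne X$, Lemma \ref{dense} shows that every $D_p$ is bounded.

\subsubsection*{The two indices}
Let $V$ be one of $U_a$, $U_{ab}$ and $U_a\cap U_{ab}$. Then $D\cap V$ is the decomposition group of $\eta$ in the pro-\'etale cover $\wt X\to\wt X/V$. So it is the Galois group of $k(\eta)$ over $k(Y)$, $k(Y')$ and $k(Z)$ respectively. By \eqref{contains} and Lemma \ref{indices}(1),
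$$[k(Z):k(Y)]=[D\cap U_a:D\cap U_a\cap U_{ab}]\ \ge\ [U\cap U_a:U\cap U_{ab}]=\frac{M(ab)}{M(a)} .$$
By \eqref{contains} and Lemma \ref{indices}(3), Lemma \ref{bounded} applies to $D'=a^{-1}Da$. Hence
$$[k(Z):k(Y')]=[D\cap U_{ab}:D\cap U_{ab}\cap U_a]=[D'\cap U_b:D'\cap U_b\cap U]\ \le\ \beta .$$
Together with \eqref{projection}, these two inequalities prove the theorem. \qed

\section{Degrees of subvarieties}

In this section we combine Theorems \ref{extremal} and \ref{growth}. We first prove the bound at level $n$, then descend it to $\CA_g$, and finally deduce the corollaries.

\subsection{The induction}

\begin{prop}\label{leveln}
There is a constant $C_3$, depending only on $g$ and $n$, with the following property. Let $x\in X(k)$ be generic, let $P\ge2$ be an integer, and let $a\in T^+$ be a product of generators attached to primes at most $P$. Then every subvariety $Y\subset X$ of codimension $r$ through $y_a$ satisfies
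$$\deg Y\ge P^{-C_3}M(a)^{r/d}.$$
\end{prop}

\begin{proof}
In this proof all generators are attached to primes at most $P$. Fix an integer $s$ with $2^s\ge\beta^d$, and put
$$R=P^{8g^2s},\qquad q=\max(N,R^2),\qquad Q=C_0q^{1/2}.$$
By Lemma \ref{indices}(2), a product $b$ of at most $s$ generators has $M(b)\le R$. We show by induction on the number of generators in $a$ that
\begin{equation}\label{claim}
\Psi_Q(y_a)\ge R^{-1}.
\end{equation}
Recall that $y_a$ has degree $M(a)$, by Lemma \ref{degreeofpoint}. If $a$ has at most $s$ factors, then $\Psi_Q(y_a)\ge M(a)^{-1}\ge R^{-1}$.

Assume \eqref{claim} for $a$, and let $b$ be a product of exactly $s$ generators. Let $Y'$ attain the minimum $\Psi_Q(y_{ab})$, and put $j=\dim Y'$. If $j=0$ or $j=d$, then $\Psi_Q(y_{ab})\ge1$ and we are done.

Otherwise $Y'$ is $q$-rigid at $y_{ab}$ by Theorem \ref{extremal}. Hence it is $M(b)^2$-rigid. Put $\Delta=M(ab)/M(a)$. By Lemma \ref{indices}(1) we have $\Delta\ge2^s\ge\beta^d$. Theorem \ref{growth} gives a subvariety through $y_a$ of dimension $j$ and degree at most $\beta\Delta^{-1}\deg Y'$. Therefore
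$$\Psi_Q(y_a)\ \le\ \beta\Delta^{-1}\cdot\Delta^{1-j/d}\,\Psi_Q(y_{ab})\ =\ \beta\Delta^{-j/d}\,\Psi_Q(y_{ab})\ \le\ \Psi_Q(y_{ab}).$$
This proves \eqref{claim} for $ab$.

By \eqref{claim}, every $Y\ni y_a$ of codimension $r$ has $\deg Y\ge R^{-1}Q^{-d^2/4}M(a)^{r/d}$. Since $P\ge2$, the factor $RQ^{d^2/4}$ is at most a power of $P$ with exponent depending only on $g$ and $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $k$ be the field generated over $K$ by all roots of unity and by $A[n]$. The multiplier of $\rho$ is the cyclotomic character, so the Galois image of $A$ over $k$ is exactly $U$. Thus every symplectic level $n$ structure on $A$ gives a generic point of $X(k)$.

As $U$ has scalar commutant, even after passing to an open subgroup, $\mathrm{End}(A_{\bar K})=\ZZ$. So an isogeny $B\to A$ pulls the polarization of $A$ back to a multiple of that of $B$. By the symplectic elementary divisor theorem, there is a symplectic basis of the Tate module of $A$ in which the Tate module of $B$ is a rational multiple of $a\Zh^{2g}$, with $a\in T^+$. The primes occurring in $a$ divide the degree of the isogeny. We say that $B$ has \emph{type} $a$. The chosen basis gives a generic point $x$ such that $y_a$ lies above the moduli point of $B$.

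The map $X\to\CA_{g,k}$ is the quotient by the finite group $\Sp(\ZZ/n\ZZ)$, and it respects Hodge bundles. So the inverse image of $Y_k$ has a component through $y_a$ of codimension $r$, whose degree is at most a constant times $\deg Y$. Proposition \ref{leveln} now gives
\begin{equation}\label{lower}
\deg Y\ge P^{-C_4}M(a)^{r/d},
\end{equation}
where $C_4$ depends only on $g$, $e$ and $n$.

Each point of type $a$ comes from a lattice in the $\GSp(\Zh)$-orbit of $a\Zh^{2g}$. This is also the $\Sp(\Zh)$-orbit, because the diagonal elements of $\GSp(\Zh)$ fix the lattice and realize every multiplier. The stabilizer of the lattice contains $U\cap U_a$. So
\begin{equation}\label{upper}
\#\{\text{points of type }a\}\ \le\ |\Sp(\ZZ/n\ZZ)|\cdot M(a).
\end{equation}
The conjugates of $B$ over $K$ all have type $a$. Hence $[K(B):K]$ is at most the right side of \eqref{upper}, and the theorem follows from \eqref{lower}. \qed

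\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{interpolation}]
Let $y\in\CA_{g,K}$ be the closed point defined by $B$. It has degree $M$. If a nonzero section of $\omega^{em}$ vanishes at $y$, then its divisor has a component through $y$ of degree at most $m\deg\CA_g^*$. So (1) is the case $r=1$ of Theorem \ref{main}.

Put $t=P^CM^{1/d}$, with $C$ as in Theorem \ref{main}. Every subvariety $V\ni y$ of dimension $i\ge1$ satisfies
$$t^i\deg V\ge P^{C(i-1)}M\ge M.$$
So Proposition \ref{equations} applies over $K$ to $\{y\}\subset\CA_{g,K}^*$. Its second part gives (2).

By its first part, $y$ is an isolated common zero of the forms of some degree $m\le C_1t$ vanishing at $y$. Since $K$ is infinite, we can choose $r$ such forms which intersect $\CA_g^*$ properly near $y$. A component of this intersection through $y$ has degree at most $m^r\deg\CA_g^*$. This gives (3).
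\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Take $P=\max S$. By \eqref{lower}, the type $a$ of any point to be counted satisfies
$$M(a)\le T:=(P^{C_4}\delta)^{d/r}.$$
The possible types form a free commutative monoid on $g|S|$ generators. By Lemma \ref{indices}(1), multiplying $a$ by a generator at least doubles $M(a)$. So each exponent in $a$ is at most $\log_2T$. If all exponents but one are fixed, the values $M(a)\le T$ add up to at most $2T$. Hence
$$\sum_{M(a)\le T}M(a)\le2T(1+\log_2T)^{g|S|-1}.$$
The corollary follows from \eqref{upper}.
\end{proof}

\begin{thebibliography}{AGHM}

\bibitem[AV]{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009), 407--442.

\bibitem[AGHM]{AGHM} F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018), 391--531.

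\bibitem[BS]{BS} S. Basu and M. Sombra, \emph{Polynomial partitioning on varieties of codimension two and point-hypersurface incidences in four dimensions}, Discrete Comput. Geom. 55 (2016), 158--184; arXiv:1406.2144.

\bibitem[CM]{CM} A. Cadoret and B. Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu 19 (2020), 869--890; arXiv:1508.06426.

\bibitem[Ch]{Ch} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem[CP]{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem[COU]{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

\bibitem[EY]{EY} B. Edixhoven and A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. 157 (2003), 621--645.

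\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points}, Math. Ann. 263 (1983), 75--86.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem[KY]{KY} B. Klingler and A. Yafaev, \emph{The Andr\'e--Oort conjecture}, Ann. of Math. 180 (2014), 867--925.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[MT]{MT} G. Margulis and G. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. 116 (1994), 347--392.

\bibitem[Or]{Or} M. Orr, \emph{Families of abelian varieties with many isogenous fibres}, J. Reine Angew. Math. 705 (2015), 211--231.

\bibitem[Pi]{Pi} R. Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, in Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkh\"auser, 2005, 251--282.

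\bibitem[Pr]{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982), 197--202.

\bibitem[RY]{RY} R. Richard and A. Yafaev, \emph{Generalised Andr\'e--Pink--Zannier conjecture for Shimura varieties of abelian type}, arXiv:2111.11216.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, in \OE uvres, vol. IV, Springer, 2000.

\bibitem[Ts]{Ts} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\mathcal A_g$}, Ann. of Math. 187 (2018), 379--390.

\bibitem[Wa]{Wa} M. Walsh, \emph{The polynomial method over varieties}, Invent. Math. 222 (2020), 469--512; arXiv:1811.07865.

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{On the averaged Colmez conjecture}, Ann. of Math. 187 (2018), 533--638.

\end{thebibliography}

\end{document}
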